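\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Aut}{Aut}

\title{Fluctuations of passage times in non-amenable products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
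We study first passage percolation on a product $H\times K$, where $H$ is a non-amenable unimodular transitive graph and $K$ is any connected graph. We prove that the passage time between two points of the same copy of $K$ has fluctuations bounded independently of the points and of $K$. This holds for every weight distribution. When $H$ is a regular tree, it proves a conjecture of Benjamini and Maillard, who had obtained a logarithmic bound.

The same authors conjectured that fluctuations are bounded for all pairs of points in a product of two regular trees. We disprove this second conjecture: for weights uniform in $[1,2]$ on $F_2\times F_2$, some pairs at distance of order $n$ fluctuate on the scale $(n/\log n)^{1/8}$ at least. We also show that fluctuations diverge in the tree direction of $(\text{tree})\times\ZZ$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Passage Times in Products}
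Give the edges $e$ of a connected graph independent weights $X_e$, each distributed as a fixed random variable $X$ with values in $[0,\infty)$. The \emph{passage time} $T(u,v)$ is the infimum of the total weights of the paths from $u$ to $v$. Can the fluctuations of $T(u,v)$ remain bounded as $u$ and $v$ move apart in a transitive graph?

\smallskip

For reasonable continuous weights this does not happen in $\ZZ^2$, by the work of Pemantle--Peres~\cite{PP} and Newman--Piza~\cite{NP}. In hyperbolic groups the variance even grows linearly (Basu--Mj~\cite{BM}). Sublinear upper bounds are known in $\ZZ^d$ and in some other Cayley graphs (see \emph{e.g.}~\cite{BKS}, \cite{BT} and the survey~\cite{ADH}), but they are very far from constant. Benjamini and Zeitouni~\cite[Question~5]{BZ} asked whether a variance of order one can be obtained in the product of a tree with a lattice or with another tree.

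\smallskip

Benjamini and Maillard~\cite{BMa} took up this question for $\TT_d\times K$, where $\TT_d$ is the regular tree of degree $d\ge3$ and $K$ is a graph containing a ray $0,1,2,\ldots$, for instance $K=\ZZ$. They considered
\[
D(n)=T\big((o,0),(o,n)\big)
\]
and proved that $(D(n)-\EE D(n))/\log n$ is tight, assuming that $X$ has a moment of some order greater than one and that optimal paths have polynomial expected length. They conjectured that $D(n)-\EE D(n)$ itself is tight. Their evidence was the case of a \emph{rooted} $(d-1)$-ary tree. Such a tree contains two disjoint copies of itself, so that the argument of Dekking--Host~\cite{DH} applies. The regular tree has no such copies.

\medskip

Our first result proves the conjecture. It also shows that self-similarity is not needed: the tree can be replaced by any non-amenable Cayley graph.

\begin{mthm}[Bounded Fluctuations]\label{T:main}
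Let $H$ be a unimodular transitive graph with spectral radius $\rho<1$ and let $K$ be any connected graph. For $o\in H$ and $x,y\in K$, consider the passage time $D=T((o,x),(o,y))$ in $H\times K$. Then:
\begin{itemize}
\item[$(\mathrm{F}_0)$] For every median $m$ of $D$, every $L>0$ and every integer $k\ge1$,
\[
\PP\big(|D-m|>kL\big)\ \le\ \Big(\frac{1+\rho}{2}\Big)^{k}+\frac{8\,\PP(X>L/2)}{1-\rho}.
\]
\item[$(\mathrm{F}_1)$] If $\EE X<\infty$, then $\EE|D-\EE D|\le 2\,\EE X/(1-\rho)$.
\item[$(\mathrm{F}_2)$] If $\EE X^2<\infty$, then $\Var D\le 2\,\EE X^2/(1-\rho)$.
\item[$(\mathrm{F}_{\exp})$] If $\EE e^{\alpha X}<\infty$ for some $\alpha>0$, then $\PP(|D-\EE D|>t)\le Ce^{-ct}$ for all $t>0$, where $c,C>0$ depend only on $\rho$ and on the law of $X$.
\end{itemize}
\end{mthm}

\begin{rems}
(1) The tree $\TT_d$ has $\rho=2\sqrt{d-1}/d$. Thus $(\mathrm{F}_1)$ gives the conjecture of~\cite{BMa} for every integrable $X$. By $(\mathrm{F}_0)$, tightness around the median requires no assumption on $X$ at all.

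(2) For the regular weights defined below and $K$ of bounded degree, the fluctuations do not tend to zero (Remark~\ref{R:order-one}). They are therefore exactly of order one.
\end{rems}

\bigskip

We next consider points which are far apart in the tree factor. Call $X$ \emph{regular} if it takes values in an interval $[a,b]$ with $0<a<b$ and has a density that is bounded away from zero and infinity on that interval. We say that a random variable $Y$ \emph{fluctuates on the scale $s$} if
\[
\PP\big(t\le Y\le t+s\big)\ \le\ 3/5\qquad(\forall\,t\in\RR).
\]
This is a lower bound on fluctuations. It implies $\Var Y\ge s^2/10$, and when $s\to\infty$ it excludes tightness for any choice of centring.

Benjamini and Maillard made a second conjecture in~\cite{BMa}: in $\TT_d\times\TT_d$, the fluctuations should be of order one for \emph{arbitrary} pairs of vertices. Theorem~\ref{T:main} confirms this for pairs that share a coordinate. In general, however, it is false.

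\begin{mthm}[Products of Two Trees]\label{T:two-trees}
Let $d\ge3$ and let $X$ be regular. Put $\mu=\EE\min(X,X')$, where $X'$ is an independent copy of $X$. Assume:
\begin{itemize}
\item[(P)] $\big(e^{\theta\mu}+2d\big)\,\EE e^{-\theta X}<1$ for some $\theta>0$.
\end{itemize}
Then there is $c>0$ with the following property. For every large $n$, there are $u,v\in\TT_d\times\TT_d$ at distance between $n/2$ and $n$ such that $T(u,v)$ fluctuates on the scale $c\,(n/\log n)^{1/8}$.
\end{mthm}

\begin{rem}\label{R:examples}
Condition (P) holds for $X$ uniform in $[1,2]$ and $3\le d\le7$, which includes the standard Cayley graph of $F_2\times F_2$. Indeed $\mu=4/3$, and for $\theta=4$ one has $e^{16/3}+14<222<1/\EE e^{-4X}$.

For arbitrary $d$ and any regular $X$, the condition holds for $X+s$ as soon as the constant $s$ is large. To see this, use $\mu<\EE X$ to find a small $\theta>0$ with $e^{\theta\mu}\,\EE e^{-\theta X}<1$. Adding $s$ to $X$ leaves this term unchanged and multiplies the other term of (P) by $e^{-\theta s}$.
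\end{rem}

Finally, it is asked in~\cite{BMa} how large the fluctuations are in the tree direction of $\TT_d\times\ZZ$. We do not determine their order, but we show that they are unbounded.

\begin{mthm}[The Tree Direction]\label{T:horizontal}
Let $d\ge3$ and let $X$ be regular. Let $v_n\in\TT_d$ be at distance $n$ from $o$. There is $c>0$ such that, for all large $n$, the passage time $T((o,0),(v_n,0))$ in $\TT_d\times\ZZ$ fluctuates on the scale $c\sqrt{\log n}$.
\end{mthm}

\subsection{Concentration from a Spectral Gap}
The usual variance bounds in first passage percolation resample the weights one at a time, and so they pay for each edge of the optimal path. We shall instead translate the entire environment by one step in $H$. This changes $D$ by at most two edge weights, however far apart $x$ and $y$ are. On the other hand, these translations act on the space of environments with a spectral gap. A function that they barely change must therefore be nearly constant.

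\medskip

The general statement uses the following terminology.

\medskip
\noindent\textbf{Environment.}
Let $H$ be a graph with a transitive unimodular group $G$ of automorphisms. Let $I$ be a countable $G$-set with an equivariant map $p$ from $I$ to the non-empty finite sets of vertices of $H$. An \emph{environment over $H$} is an i.i.d.\ family $\omega=(\omega_i)_{i\in I}$. The group acts by $(g\omega)_i=\omega_{g^{-1}i}$.

\medskip
\noindent\textbf{Field.}
An \emph{equivariant field} is a family of real random variables $f(v)=f(v,\omega)$, indexed by the vertices of $H$, such that $f(gv,g\omega)=f(v,\omega)$ for all $g\in G$.

\medskip
\noindent\textbf{Increment.}
Let $P$ be a $G$-invariant Markov kernel on $H$ and fix a vertex $o$. We write $\nabla f=|f(W)-f(o)|$, where $W$ has law $P(o,\cdot)$ and is independent of $\omega$.

\begin{mthm}[Concentration of Equivariant Fields]\label{T:conc}
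Suppose that $P$ has norm $\rho<1$ on $\ell^2(H)$. Then every equivariant field $f$ satisfies:
\begin{itemize}
\item[$(L^0)$] For every median $m$ of $f(o)$, every $L>0$ and every integer $k\ge1$,
\[
\PP\big(|f(o)-m|>kL\big)\ \le\ \Big(\frac{1+\rho}{2}\Big)^{k}+\frac{4\,\PP(\nabla f>L)}{1-\rho}.
\]
\item[$(L^1)$] If $f(o)\in L^1$, then $\EE|f(o)-\EE f(o)|\le \EE[\nabla f]/(1-\rho)$.
\item[$(L^2)$] If $f(o)\in L^2$, then $\Var f(o)\le \EE[(\nabla f)^2]/(2(1-\rho))$.
\end{itemize}
\end{mthm}

The ingredients of Theorem~\ref{T:conc} are known, and what is new is its application to passage times. The spectral gap of Bernoulli shifts can be found in various forms in~\cite{KT}, \cite{LN}, \cite{BSV} and~\cite{Hut}. The deduction of tail bounds from a spectral gap, by letting level sets grow, is due to Gromov--Milman~\cite{GM}. For group actions it was used by Zimmer~\cite{Zim} and by Furman--Monod~\cite[\S4]{FM}. We give a complete proof in Section~\ref{S:conc}.

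\smallskip

The proofs of Theorems~\ref{T:two-trees} and~\ref{T:horizontal} follow the planar strategy of Newman--Piza~\cite{NP}, where both the logarithm and the exponent $1/8$ first appeared. Two further points are needed for Theorem~\ref{T:two-trees}. The optimal path must be shown to spend a positive proportion of its length in a given plane, although it has exponentially many ways to leave it. In addition, we choose the endpoints so that the expected passage time satisfies a curvature inequality exactly at the scale $n$. This avoids any estimate on the rate of convergence to a limit shape.

\subsection{Further Consequences}
An actual product decomposition is not necessary for bounded fluctuations. It is enough to have a non-amenable group that commutes with the displacement.

\begin{cor}\label{C:centraliser}
Let $\Lambda$ be a non-amenable subgroup of a finitely generated group $\Gamma$, and fix any Cayley graph of $\Gamma$. As $g$ ranges over the centraliser of $\Lambda$, the passage times $T(1,g)$ are tight around their medians. If $\EE X^2<\infty$, their variances are uniformly bounded.
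\end{cor}

This applies for example to the powers of an elementary matrix in $\mathrm{SL}_n(\ZZ)$ for $n\ge4$, to the powers of a Dehn twist in genus at least two, and to the centre of a braid group on at least three strands.

\smallskip

Benjamini and Zeitouni also asked which behaviours of the point-to-point variance can occur in Cayley graphs~\cite[Question~5]{BZ}. Every rate between constant and linear occurs, along suitable rays of one graph.

\begin{cor}\label{C:rates}
Suppose $0<\Var X<\infty$. Let $k:\NN\to\NN$ satisfy $k(0)=0$ and $k(n+1)-k(n)\in\{0,1\}$. The standard Cayley graph of $(F_2\times\ZZ)*\ZZ$ contains a geodesic ray $1=g_0,g_1,\ldots$ such that
\[
k(n)\Var X\ \le\ \Var T(1,g_n)\ \le\ C\,(k(n)+1)\,\EE X^2\qquad(\forall\,n),
\]
where $C$ is an absolute constant.
\end{cor}

An application to directed polymers is given in Section~\ref{S:polymers}.

\section{Conventions and Notation}
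All graphs are simple, connected and countable, and we use the same symbol for a graph and its vertex set. Transitive graphs are assumed locally finite. In the product $H\times K$, two vertices are adjacent when they agree in one coordinate and are adjacent in the other. A \emph{path} is self-avoiding, whilst a \emph{walk} need not be. We write $|\gamma|$ for the number of edges of $\gamma$ and $T(\gamma)$ for its total weight. The set $\NN$ contains $0$.

\smallskip

A transitive group $G<\Aut(H)$ is \emph{unimodular} if it satisfies the mass transport principle
\begin{equation}\label{e:MTP}
\sum_{u\in H}M(o,u)\ =\ \sum_{v\in H}M(v,o)
\end{equation}
for every $M:H\times H\to[0,\infty]$ that is invariant under the diagonal action. The graph $H$ is \emph{unimodular transitive} if it admits such a group. Every Cayley graph, and in particular $\TT_d$, is an example. The \emph{spectral radius} of $H$ is the norm on $\ell^2(H)$ of the transition operator of simple random walk. By Kesten's criterion, it is less than $1$ exactly when $H$ is non-amenable. See~\cite[Chapters~6 and~8]{LP} for these notions.

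\smallskip

The letters $c,C$ denote positive constants whose values may change from line to line. They never depend on $n$ or on the endpoints of a passage time.

\section{From Concentration to Theorem~\ref{T:main}}
In this section we assume Theorem~\ref{T:conc} and derive Theorem~\ref{T:main} and the two corollaries.

\subsection{Proof of Theorem~\ref{T:main}}
We may suppose $x\ne y$. Let $G<\Aut(H)$ be transitive and unimodular, acting on $H\times K$ through the first coordinate. Let $I$ be the edge set of $H\times K$, and let $p$ map an edge to the set of projections to $H$ of its endpoints. The weights are then an environment over $H$, and
\[
f(v)=T\big((v,x),(v,y)\big)\qquad(v\in H)
\]
is an equivariant field with $f(o)=D$. We take for $P$ the simple random walk.

Fix a neighbour $w$ of $o$. Consider the edge from $(o,x)$ to $(w,x)$ and the edge from $(o,y)$ to $(w,y)$, and let $\Delta$ be the sum of their weights. If these two weights are replaced by zero, then $f(o)$ and $f(w)$ become equal by the triangle inequality. Call the common value $Y$. A path uses each edge at most once, so
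\begin{equation}\label{e:sandwich}
f(o),\,f(w)\ \in\ [\,Y,\,Y+\Delta\,],\qquad\text{and $Y$ is independent of $\Delta$.}
\end{equation}
In particular $|f(w)-f(o)|\le\Delta$. Since $\Delta$ is a sum of two copies of $X$, we get
\[
\PP(\nabla f>L)\le2\,\PP(X>L/2),\qquad \EE[\nabla f]\le2\,\EE X,\qquad \EE[(\nabla f)^2]\le4\,\EE X^2 .
\]
Moreover $D$ is at most a finite sum of independent weights, so it has all the moments that $X$ has. Hence $(\mathrm{F}_0)$, $(\mathrm{F}_1)$ and $(\mathrm{F}_2)$ follow from the three parts of Theorem~\ref{T:conc}.

\smallskip

Suppose now that $\EE e^{\alpha X}<\infty$ and let $|\lambda|\le\alpha/2$. By~\eqref{e:sandwich} and the mean value theorem,
\[
\big(e^{\lambda f(w)/2}-e^{\lambda f(o)/2}\big)^2\ \le\ \frac{\lambda^2}{4}\,\Delta^2e^{\alpha\Delta/2}\,e^{\lambda Y},
\qquad
e^{\lambda D}\ \ge\ e^{-\alpha\Delta/2}\,e^{\lambda Y}.
\]
We take expectations, using the independence of $Y$ and $\Delta$, and apply $(L^2)$ to the field $e^{\lambda f/2}$. This gives
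\[
\Var\big(e^{\lambda D/2}\big)\ \le\ C_0\lambda^2\,\EE e^{\lambda D},
\qquad
C_0=\frac{\EE[\Delta^2e^{\alpha\Delta/2}]}{8(1-\rho)\,\EE e^{-\alpha\Delta/2}}.
\]
We conclude by a standard iteration (see~\cite[Chapter~3]{Led}). Put $\psi(\lambda)=\log\EE e^{\lambda(D-\EE D)}$. If in addition $C_0\lambda^2\le1/2$, the last inequality implies
\[
\psi(\lambda)\ \le\ 2\psi(\lambda/2)-\log(1-C_0\lambda^2)\ \le\ 2\psi(\lambda/2)+2C_0\lambda^2 .
\]
Therefore $\psi(\lambda)\le2^j\psi(2^{-j}\lambda)+4C_0\lambda^2$ for all $j$. As $\psi(0)=\psi'(0)=0$, letting $j\to\infty$ yields $\psi(\lambda)\le4C_0\lambda^2\le2$. Markov's inequality, applied with both signs of $\lambda$, proves $(\mathrm{F}_{\exp})$.\hfill\qedsymbol

\subsection{Corollaries}

\begin{proof}[Proof of Corollary~\ref{C:centraliser}]
Every non-amenable group has a finitely generated non-amenable subgroup, so we may assume $\Lambda$ finitely generated. Let $H$ be a Cayley graph of $\Lambda$, and let $G=\Lambda$ act on $H$ and on $\Gamma$ by left translations. Choose representatives $r$ for the cosets $\Lambda r$ in $\Gamma$. The map $\Gamma\to\Lambda$ given by $hr\mapsto h$ is equivariant. Applying it to the endpoints of edges makes the weights on $\Gamma$ an environment over $H$.

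Let $g$ centralise $\Lambda$ and consider the equivariant field $f(h)=T(h,hg)$. For a generator $s$ of $\Lambda$ we have $sg=gs$, whence
\[
|f(s)-f(1)|\ \le\ T(1,s)+T(g,gs).
\]
Each of the two terms has the law of $T(1,s)$, which does not depend on $g$. The claims now follow from $(L^0)$ and $(L^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:rates}]
Let $z$ generate the centre of $F_2\times\ZZ$ and let $t$ generate the other free factor. Define $g_{n+1}=g_nt$ if $k(n+1)>k(n)$, and $g_{n+1}=g_nz$ otherwise. This ray is geodesic, as one sees from the homomorphism to $\ZZ$ that kills $F_2$ and maps $z,t$ to $1$.

Every edge labelled $t$ is a bridge. A path from $1$ to $g_n$ therefore crosses exactly the $k(n)$ edges labelled $t$ that lie on the ray, and otherwise runs in $k(n)+1$ distinct cosets of $F_2\times\ZZ$. It follows that $T(1,g_n)$ is a sum of independent terms: $k(n)$ copies of $X$, and $k(n)+1$ passage times in $\TT_4\times\ZZ$ of the kind bounded in $(\mathrm{F}_2)$. It remains to add the variances.
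\end{proof}

\section{The Concentration Theorem}\label{S:conc}
We keep the notation of Theorem~\ref{T:conc}. The spectral gap takes the following form; compare~\cite{LN}, \cite{BSV} and~\cite{Hut}.

\begin{lem}\label{L:gap}
If $f$ is an equivariant field with $f(o)\in L^2$, then
\[
\sum_{w\in H}P(o,w)\Cov\big(f(o),f(w)\big)\ \le\ \rho\,\Var f(o).
\]
\end{lem}

\begin{proof}
For a finite set $S\subseteq I$, let $\cH_S$ be the space of square-integrable functions of $(\omega_i)_{i\in S}$ whose integral in each single variable $\omega_i$, $i\in S$, vanishes. The $L^2$-space of the environment is the orthogonal sum of the $\cH_S$, and $\cH_\varnothing$ consists of the constants. Let $A(v,S)$ be the norm of the component of $f(v)$ in $\cH_S$. By equivariance, $A(gv,gS)=A(v,S)$.

Write $p(S)=\bigcup_{i\in S}p(i)$ and define a $G$-invariant function $B\ge0$ on $H\times H$ by
\[
B(v,u)^2\ =\ \sum_{S:\ u\in p(S)}\frac{A(v,S)^2}{|p(S)|}.
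\]
Then $\sum_uB(o,u)^2=\Var f(o)$. By~\eqref{e:MTP}, the function $\beta=B(\cdot,o)$ satisfies $\|\beta\|_2^2=\Var f(o)$ as well. Two applications of the Cauchy--Schwarz inequality give
\begin{align*}
\Cov\big(f(v),f(w)\big)&\le\sum_{S\ne\varnothing}A(v,S)A(w,S)\\
&=\sum_u\ \sum_{S:\ u\in p(S)}\frac{A(v,S)A(w,S)}{|p(S)|}
\ \le\ \sum_uB(v,u)B(w,u).
\end{align*}
Set $M(v,u)=B(v,u)\sum_wP(v,w)B(w,u)$. The left hand side in the lemma is at most $\sum_uM(o,u)$. By~\eqref{e:MTP} again, this equals
\[
\sum_vM(v,o)\ =\ \langle\beta,P\beta\rangle\ \le\ \rho\,\|\beta\|_2^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conc}]
All the $f(v)$ have the same law. If $f(o)\in L^2$, we thus have
\[
\EE[(\nabla f)^2]=2\Var f(o)-2\sum_wP(o,w)\Cov\big(f(o),f(w)\big)\ \ge\ 2(1-\rho)\Var f(o),
\]
which is $(L^2)$.

For an arbitrary field $f$ and $t\in\RR$, put $q(t)=\PP(f(o)>t)$. We apply Lemma~\ref{L:gap} to the indicator field of $\{f(v)>t\}$ and obtain
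\begin{equation}\label{e:level}
\PP\big(f(o)\le t<f(W)\big)=\PP\big(f(W)\le t<f(o)\big)\ \ge\ (1-\rho)\,q(t)\,(1-q(t)).
\end{equation}
Let $f'$ be an independent copy of $f(o)$. Integrating~\eqref{e:level} over $t$ gives
\[
\EE[\nabla f]\ \ge\ 2(1-\rho)\int_\RR q(t)(1-q(t))\,dt\ =\ (1-\rho)\,\EE|f(o)-f'|,
\]
and $(L^1)$ follows by Jensen's inequality.

Finally, put $\delta=\PP(\nabla f>L)$ and $\kappa=(1+\rho)/2$. The left hand side of~\eqref{e:level} is at most $q(t)-q(t+L)+\delta$. For $t\ge m$ we have $q(t)\le1/2$, and hence
\[
q(t+L)\ \le\ \kappa\,q(t)+\delta .
\]
By induction, $q(m+kL)\le\kappa^k/2+2\delta/(1-\rho)$. Adding the same estimate for $-f$ proves $(L^0)$.
\end{proof}

\section{Preliminaries for the Lower Bounds}\label{S:prelim}
In this section the graph has bounded degree and $X$ is regular, with values in $[a,b]$. The \emph{optimal path} between two vertices then exists and is almost surely unique. If the vertices are at distance $n$, it has at most $bn/a$ edges.

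We realise the weights as $X_e=F(\xi_e)$, where the $\xi_e$ are independent standard Gaussian variables and $F:\RR\to[a,b]$ is increasing. By regularity, $F$ is Lipschitz, and for every $R>0$ there is $c_R>0$ with
\begin{equation}\label{e:gain}
F(\xi)-F(\xi-\eps)\ \ge\ 2c_R\,\eps\qquad(|\xi|\le R,\ \ 0\le\eps\le1).
\end{equation}
An edge $e$ is \emph{$R$-good} if $|\xi_e|\le R$, and \emph{$R$-bad} otherwise.

\begin{lem}\label{L:gauss}
For every $C_1$ there is $C_2$ with the following property. For each $n$, consider a family of at most $n^5$ pairs $(u,v)$, each at distance at most $C_1n$. With probability tending to $1$, all these pairs satisfy
\[
|T(u,v)-\EE T(u,v)|\ \le\ \sigma:=C_2\sqrt{n\log n}.
\]
\end{lem}

\begin{proof}
Each $T(u,v)$ is a minimum over paths with at most $C_1bn/a$ edges. It is thus a $C\sqrt n$-Lipschitz function, for the Euclidean norm, of finitely many $\xi_e$. The Gaussian concentration inequality states that an $\ell$-Lipschitz function deviates from its mean by more than $t$ with probability at most $2e^{-t^2/(2\ell^2)}$, see~\cite{Led}. A union bound finishes the proof.
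\end{proof}

\begin{lem}\label{L:good}
For every $\eta>0$ there is $R$ such that the following holds for each vertex $u$ and each $k\ge1$. With probability at least $1-2^{1-k}$, every path $\gamma$ from $u$ with $|\gamma|\ge k$ has at most $\eta|\gamma|$ edges that are $R$-bad.
\end{lem}

\begin{proof}
Let $d_0$ bound the degrees. The probability that some path from $u$ with $\ell$ edges violates the statement is at most $(2d_0)^\ell\,\PP(|\xi_e|>R)^{\eta\ell}$. For large $R$ this is at most $2^{-\ell}$, and we sum over $\ell\ge k$.
\end{proof}

The next lemma is an instance of the coupling method of Chatterjee~\cite{Cha}. Gaussian shifts of the weights are used in a similar way by Dembin--Elboim--Peled~\cite{DEP}.

\begin{lem}[Perturbation]\label{L:perturb}
Let $\gamma$ be the optimal path from $u$ to $v$. Let $(\eps_e)$ be a deterministic, finitely supported family of non-negative numbers with $\sum_e\eps_e^2\le1/100$, and let $R,s>0$. Suppose that
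\[
\sum_{e\in\gamma,\ e\ R\text{-good}}\eps_e\ \ge\ s
\]
with probability at least $9/10$. Then $T(u,v)$ fluctuates on the scale $c_Rs$.
\end{lem}

\begin{proof}
Write $T=T(u,v)$, and let $T'$ be the passage time for the weights $F(\xi_e-\eps_e)$. The relative entropy of the shifted Gaussian family with respect to the original one is $\frac12\sum_e\eps_e^2$. By Pinsker's inequality, the laws of $T$ and $T'$ are at total variation distance at most $1/20$.

On the event in the statement, we can use $\gamma$ as a competitor for $T'$, and~\eqref{e:gain} gives $T'\le T-2c_Rs$. So on that event $T$ and $T'$ cannot both lie in a given interval $J$ of length $c_Rs$. Therefore
\[
2\,\PP(T\in J)-\tfrac1{20}\ \le\ \PP(T\in J)+\PP(T'\in J)\ \le\ 1+\tfrac1{10},
\]
and $\PP(T\in J)<3/5$.
\end{proof}

\begin{rem}\label{R:order-one}
Take $\eps$ to be a small constant on the edges at $u$, and take $R$ so large that all these edges are $R$-good with probability at least $9/10$. The lemma shows that $T(u,v)$ fluctuates on a scale bounded below, uniformly over $u\ne v$.
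\end{rem}

\section{Products of Two Trees}
We now prove Theorem~\ref{T:two-trees}. Fix a geodesic ray $v_0,v_1,\ldots$ in $\TT_d$, and identify $(i,j)\in\NN^2$ with the vertex $(v_i,v_j)$ of $\TT_d\times\TT_d$. We write $|z|_1$ and $|z|_2$ for the $\ell^1$-norm and the Euclidean norm of $z\in\NN^2$. Thus $|z|_1$ is the graph distance from $0$ to $z$. For $y=(y_1,y_2)\in\NN^2$, let $\square_y$ be the subgraph spanned by the rectangle $\{0,\ldots,y_1\}\times\{0,\ldots,y_2\}$.

\subsection{Pinning to the Rectangle}
Inside $\square_y$, a path usually has two ways to advance towards $y$ and can take the cheaper one. Outside, it has at most one. Condition~(P) says that this advantage outweighs the additional room available outside.

\begin{prop}\label{P:pinning}
Assume {\rm(P)}. There are $\mu'>\mu$ and $\eta>0$ such that the following holds for all $y\in\NN^2$, with $N=|y|_1$. With probability at least $1-Ce^{-cN}$, every path $\gamma$ from $0$ to $y$ with $T(\gamma)\le\mu'N$ has at least $\eta N$ edges in $\square_y$.
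\end{prop}

\begin{proof}
Let $\theta$ be as in (P) and put $\varphi=\EE e^{-\theta X}$. Choose $\beta>\theta\mu$ such that $\kappa:=\varphi\,(e^\beta+2d)<1$. Then choose $\mu'\in(\mu,\beta/\theta)$, and $\eta>0$ with $2^\eta<e^{\beta-\theta\mu'}$.

For $r=1,2$ and $u\in\TT_d$, let $\pi_r(u)$ be the index of the vertex of the segment $v_0,\ldots,v_{y_r}$ that is nearest to $u$. Define the \emph{level} of a vertex $z=(u_1,u_2)$ of the product by $\ell(z)=\pi_1(u_1)+\pi_2(u_2)$. A step changes the level by at most one. It raises the level only if it moves one coordinate forwards along the corresponding segment. Hence at most one step from a vertex outside $\square_y$ raises the level. From a vertex of $\square_y$ at most two steps do so, and they follow edges of $\square_y$.

Give the step from $z$ to $z'$ the mass $\varphi\,e^{\beta(\ell(z')-\ell(z))}$, multiplied by $1/2$ if it follows an edge of $\square_y$. By the previous paragraph, the steps from any vertex have total mass at most $\kappa$. Let $M(\gamma)$ be the product of the masses along a walk $\gamma$. Then $\sum_\gamma M(\gamma)\le1/(1-\kappa)$, where the sum is over all finite walks from $0$.

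Let $\gamma$ be a path from $0$ to $y$ with fewer than $\eta N$ edges in $\square_y$. Since $\ell(y)-\ell(0)=N$, we have $M(\gamma)\ge\varphi^{|\gamma|}e^{\beta N}2^{-\eta N}$. The weights along $\gamma$ are independent, so
\[
\PP\big(T(\gamma)\le\mu'N\big)\ \le\ e^{\theta\mu'N}\varphi^{|\gamma|}\ \le\ \big(2^\eta e^{\theta\mu'-\beta}\big)^N M(\gamma).
\]
The proposition follows by summing over $\gamma$.
\end{proof}

\subsection{The Choice of Endpoint}
Put $h(z)=\EE T(0,z)$ for $z\in\NN^2$. The group $\Aut(\TT_d)$ is transitive on ordered pairs at any given distance, so
\[
\EE T(z,y)=h(y-z)\qquad(z\in\square_y).
\]
In particular $h$ is subadditive. Fix $\delta>0$ with $(1+\delta)\mu<\mu'$, and define
\[
Q(z)=|z|_1+\delta|z|_2,\qquad
\lambda_n=\min\Big\{\frac{h(z)}{Q(z)}\ :\ z\in\NN^2,\ 0<|z|_1\le n\Big\}.
\]
Among the minimisers, let $y=y(n)$ be one for which $N=|y|_1$ is largest.

\begin{lem}\label{L:endpoint}
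The point $y$ has the following properties.
\begin{enumerate}
\item\label{i:size} $n/2<N\le n$.
\item\label{i:speed} $h(y)\le\big((1+\delta)\mu+o(1)\big)N$ as $n\to\infty$.
\item\label{i:curv} If $z\in\square_y$ is at Euclidean distance $r$ from the line through $0$ and $y$, then
\[
h(z)+h(y-z)-h(y)\ \ge\ c\,r^2/n .
\]
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{i:size} We have $h(2y)\le2h(y)$ and $Q(2y)=2Q(y)$. If $2N\le n$, then $2y$ would be a minimiser of larger norm.

\eqref{i:speed} Starting from $0$, take $n$ steps in $\NN^2$, each time along the cheaper of the two edges that increase a coordinate. Every step examines two new edges. The total weight is therefore a sum of $n$ independent copies of $\min(X,X')$, and it is at most $(\mu+o(1))n$ with probability tending to $1$. We combine this with Lemma~\ref{L:gauss} for the pairs $(0,z)$ with $|z|_1=n$. It follows that one of these points has $h(z)\le(\mu+o(1))n$. Thus $\lambda_n\le\mu+o(1)$, and we use $h(y)=\lambda_nQ(y)\le\lambda_n(1+\delta)N$.

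\eqref{i:curv} Both $z$ and $y-z$ lie in $\NN^2$, and their $\ell^1$-norms add up to $N\le n$. By the definition of $\lambda_n$ and $y$,
\begin{align*}
h(z)+h(y-z)-h(y)&\ \ge\ \lambda_n\big(Q(z)+Q(y-z)-Q(y)\big)\\
&\ =\ \lambda_n\delta\,\big(|z|_2+|y-z|_2-|y|_2\big).
\end{align*}
Now $|z|_2+|y-z|_2\ge(|y|_2^2+4r^2)^{1/2}\ge|y|_2+r^2/n$, where the second inequality uses $r\le n$ and $|y|_2\le n$. Finally, $\lambda_n\ge a/(1+\delta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:two-trees}}
Let $y=y(n)$ and let $\gamma$ be the optimal path from $0$ to $y$. Apply Lemma~\ref{L:gauss} to all pairs of vertices of $\square_y$, and call the resulting event $\cE$. We show that, with probability tending to $1$, the path $\gamma$ has many good edges in a narrow deterministic strip.

On $\cE$ and for large $n$, Lemma~\ref{L:endpoint} gives $T(\gamma)\le h(y)+\sigma\le\mu'N$. By Proposition~\ref{P:pinning}, the probability that $\gamma$ has at least $\eta N$ edges in $\square_y$ therefore tends to $1$. We also have $N\le|\gamma|\le bN/a$. Let $R$ be given by Lemma~\ref{L:good} for the constant $\eta a/(2b)$. Then, with probability tending to $1$,
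\begin{equation}\label{e:many}
\gamma\text{ has at least $\eta N/2$ edges in $\square_y$ that are $R$-good.}
\end{equation}

Next, let $z\in\square_y$ be a vertex of $\gamma$. Then $T(0,z)+T(z,y)=T(0,y)$, so on $\cE$ we have $h(z)+h(y-z)-h(y)\le3\sigma$. By Lemma~\ref{L:endpoint}\eqref{i:curv}, the distance from $z$ to the line through $0$ and $y$ is at most
\[
w:=C\,n^{3/4}(\log n)^{1/4}.
\]
Let $S$ be the set of edges of $\square_y$ whose two endpoints are within distance $w$ of that line. This set is deterministic, $0<|S|\le Cnw$, and on $\cE$ it contains all the edges counted in~\eqref{e:many}.

Define $\eps_e=1/(10\sqrt{|S|})$ for $e\in S$ and $\eps_e=0$ otherwise. For large $n$, Lemma~\ref{L:perturb} applies with
\[
s\ =\ \frac{\eta N}{20\sqrt{|S|}}\ \ge\ c\sqrt{\frac nw}\ \ge\ c\Big(\frac{n}{\log n}\Big)^{1/8}.
\]
This proves the theorem with $u=0$ and $v=y$.\hfill\qedsymbol

\section{The Tree Direction}
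In this section we prove Theorem~\ref{T:horizontal}. Let $o=v_0,v_1,\ldots$ be a geodesic ray in $\TT_d$ and write $(i,j)$ for the vertex $(v_i,j)$ of $\TT_d\times\ZZ$. We call $\{i\}\times\ZZ$ the $i$th \emph{column}. No pinning condition is needed here: for each $1\le i\le n$, every path from $(0,0)$ to the $n$th column uses an edge between the columns $i-1$ and $i$. The task is to control the height of that edge.

Put
\[
h(i,j)=\EE T\big((0,0),(i,j)\big),\qquad g(i)=\min_{j\in\ZZ}h(i,j).
\]
By symmetry, $h(i,j)=h(i,-j)$ and $\EE T((i,j),(i',j'))=h(|i'-i|,j'-j)$. Since $h(i,j)\ge a|j|$ and $h(i,0)\le bi$, the minimum is attained at some $j_i$ with $|j_i|\le bi/a$. The triangle inequality gives $|g(i+1)-g(i)|\le b$.

Let $B=2(b/a)^2$. Apply Lemma~\ref{L:gauss} to all pairs in $\{0,\ldots,n\}\times[-Bn,Bn]$, and call the resulting event $\cE$. The optimal paths from $(0,0)$ to $(n,0)$ and to $(n,j_n)$ have at most $Bn$ edges, so their heights stay in $[-Bn,Bn]$. We take $n$ large enough that $\PP(\cE)>0$ and $\sigma\ge1$.

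The following lemma rests on a reflection argument, in the spirit of Alexander~\cite{Ale}.

\begin{lem}\label{L:initial}
Put $A=(3b+5)/a$ and let $\gamma$ be the optimal path from $(0,0)$ to $(n,0)$. On $\cE$, for every integer $i$ with $\sigma\le i\le n$, the path $\gamma$ reaches the $i$th column within $Ai$ steps.
\end{lem}

\begin{proof}
Let $k=\lfloor n/2\rfloor$. Passing through $(k,j_k)$ shows that $h(2k,0)\le2g(k)$, and hence $h(n,0)\le2g(k)+b$. On the other hand, the optimal path from $(0,0)$ to $(n,j_n)$ meets the $k$th column. Splitting it there, for any environment in $\cE$, we find
\[
g(n)\ \ge\ g(k)+g(n-k)-3\sigma\ \ge\ 2g(k)-b-3\sigma .
\]
This proves the deterministic inequality $h(n,0)\le g(n)+2b+3\sigma$.

Now let $z$ be the first vertex of $\gamma$ in the $i$th column. On $\cE$,
\begin{align*}
T\big((0,0),z\big)&\ =\ T\big((0,0),(n,0)\big)-T\big(z,(n,0)\big)\\
&\ \le\ h(n,0)-g(n-i)+2\sigma\ \le\ bi+2b+5\sigma\ \le\ aAi .
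\end{align*}
Since every edge has weight at least $a$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:horizontal}]
Let $\mathcal K$ be the set of powers of two in $[\sigma,n/2]$. Since $\sigma=C_2\sqrt{n\log n}$, we have $|\mathcal K|\ge c\log n$ for large $n$. For $k\in\mathcal K$, let $S_k$ be the set of edges from $(i-1,j)$ to $(i,j)$ with $k<i\le2k$ and $|j|\le2Ak$. These sets are disjoint, and $|S_k|\le5Ak^2$.

Let $\gamma_k$ be the part of $\gamma$ up to its first visit to the column $2k$. On $\cE$ we have $2k\le|\gamma_k|\le2Ak$ by Lemma~\ref{L:initial}, and so $\gamma_k$ contains at least $k$ edges of $S_k$. Let $R$ be given by Lemma~\ref{L:good} for the constant $1/(4A)$. With probability tending to $1$, every $\gamma_k$ has at most $k/2$ edges that are $R$-bad. In that case $\gamma$ contains at least $k/2$ edges of $S_k$ that are $R$-good, for every $k\in\mathcal K$.

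Define
\[
\eps_e=\frac{1}{10\,k\sqrt{5A|\mathcal K|}}\qquad(e\in S_k,\ k\in\mathcal K),
\]
and $\eps_e=0$ for all other edges. Then $\sum_e\eps_e^2\le1/100$. For large $n$, Lemma~\ref{L:perturb} applies with $s=\sqrt{|\mathcal K|}/(20\sqrt{5A})\ge c\sqrt{\log n}$.
\end{proof}

\section{Complements}

\subsection{Directed Polymers}\label{S:polymers}
Theorem~\ref{T:conc} is also useful when the increments are controlled only on average. Let $H$ be a unimodular transitive graph of degree $d$ and spectral radius $\rho<1$. Let $\omega(i,v)$, for $i\ge1$ and $v\in H$, be i.i.d.\ with mean zero. Fix $\beta>0$ such that $\Psi(\beta)=\log\EE e^{\beta\omega(1,o)}$ is finite. The \emph{free energy} of the directed polymer of length $n$ is
\[
\Phi_n(v)\ =\ \log E_v\exp\Big(\beta\sum_{i=1}^n\omega(i,S_i)\Big),
\]
where $E_v$ denotes the average over simple random walk $(S_i)$ started at $v$. Its fluctuations are bounded at every such temperature.

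\begin{prop}
For all $n$,
\[
\EE\big|\Phi_n(o)-\EE\Phi_n(o)\big|\ \le\ \frac{2\,(\Psi(\beta)+\log d)}{1-\rho^2}.
\]
\end{prop}

\begin{proof}
The equivariant field $\Phi_n$ is integrable: it is at most $e^{\Phi_n}$, and by Jensen's inequality it is at least a finite linear combination of the $\omega(i,v)$. Put $m_n=\EE\Phi_n(o)$. Jensen's inequality in the variables $\omega(n+1,\cdot)$ gives $m_{n+1}\le m_n+\Psi(\beta)$.

Let $\Phi'_n$ be the field computed from the shifted variables $\omega(i+1,v)$, and let $w^*$ maximise $\Phi'_n$ among the neighbours of $o$. Restricting the first step of the walk to $w^*$ gives
\[
\Phi_{n+1}(o)\ \ge\ \Phi'_n(w^*)+\beta\,\omega(1,w^*)-\log d .
\]
Since $w^*$ is independent of $\omega(1,\cdot)$, we deduce $\EE\max_{w\sim o}\Phi_n(w)\le m_n+\Psi(\beta)+\log d$. As in~\cite{DH}, we now use $|s-t|=2\max(s,t)-s-t$. It shows that
\[
\EE|\Phi_n(w)-\Phi_n(w')|\ \le\ 2\,(\Psi(\beta)+\log d)
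\]
whenever $w$ and $w'$ have a common neighbour. Apply $(L^1)$ with $P$ the two-step simple random walk, whose norm is $\rho^2$.
\end{proof}

\subsection{What Remains Open}
The lower bounds above are probably not sharp. The comparison with $\ZZ^2$ made in~\cite{BMa} suggests fluctuations of order $n^{1/3}$ in the settings of both Theorem~\ref{T:two-trees} and Theorem~\ref{T:horizontal}. We do not know whether condition~(P) can be removed, and our proof does not identify the direction of the pair in Theorem~\ref{T:two-trees}.

As for Theorem~\ref{T:main}, its proof says nothing when $H$ is amenable or not unimodular. It would be interesting to know whether exponential growth of the transitive graph $H$ is already enough for bounded fluctuations along the second factor of $H\times\ZZ$.

\end{document}
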